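\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[The Tan--Zhao modules and a simplex]{The Tan--Zhao modules and the
lattice points of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tan and Zhao describing all
submodules of the $\fsl_{n+1}(\C)$-modules
$\Omega_{1-a}(\lambda_1,\dots,\lambda_n)$. Such a module is the ring of
polynomial functions on the hyperplane $x_1+\dots+x_{n+1}=-(n+1)a$. One
identity shows that every nonzero submodule contains a falling factorial in
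each coordinate. Hence the only possible nontrivial submodule is the ideal of
the non-negative lattice points of the hyperplane. The irreducibility
criterion, the finite-dimensional quotient and the isomorphism classes follow.
We also prove the accompanying theorems on twisted modules over the Witt
algebra $\W_n$, with a single argument for all cases of their isomorphism
problem.
\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B20, 17B66

\section{Introduction}

In 2013, H. Tan and K. Zhao \cite{TZ} extended a construction of Lu and Zhao
\cite{LZ} from the Virasoro algebra to the Witt algebras $\W_n$. By
restriction they obtained $\fsl_{n+1}(\C)$-modules $\Omega_{1-a}(\lambda)$
that are free of rank one over the enveloping algebra of the Cartan
subalgebra. Their main theorem on these modules says that
$\Omega_{1-a}(\lambda)$ is reducible exactly when $m=-(n+1)a$ is a
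non-negative integer, and that it then has just one nontrivial submodule, with
a finite-dimensional quotient of highest weight $m\Lambda_n$. Their proof
first moves a polynomial into one variable, and then lowers its degree by a
specially chosen element of $\fsl_{n+1}(\C)$. In the reducible case, the
stability of the submodule is checked on generators case by case, and separate
arguments give its irreducibility, its uniqueness and the irreducibility of
the quotient.

Independently, J. Nilsson \cite{N1} classified all $\fsl_{n+1}(\C)$-modules
that are free of rank one in this sense and studied their submodules.
Grantcharov and Nguyen \cite{GN} later placed them among the exponential
tensor modules, for which they obtained irreducibility criteria by means of
Fourier transforms and localization of modules over the Weyl algebra. For
modules of higher rank see also \cite{Me,GNZ}, and for a generalization of the
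$\W_n$-modules see \cite{LLZ}.

The purpose of this note is to prove the theorems of \cite{TZ} more simply. We
use $n+1$ coordinates with sum $m$, in which all root vectors act by the same
formula. The identity \eqref{key} shows that on every proper quotient these
coordinates are diagonalizable, with non-negative integer eigenvalues. This
explains the condition on $m$ and determines all submodules at once. No other
realization of the module is needed, and no result from representation theory
is quoted.

Several ingredients have precedents. The closest is Nilsson's treatment of
$\fsl_2(\C)$ in \cite[Section 3]{N1}, which follows the zeros of a polynomial
in one variable under the root vectors; see \cite{LN} for related results on
generalized Weyl algebras. Evaluation at points underlies the weighting functor
of \cite{N2}, suggested by O. Mathieu. Finite differences are used to lower
degrees in \cite{TZ,N2}, and factorial polynomials occur as generators of
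submodules in \cite{TZ,N1}. What we add is Lemma \ref{fall}, applied to all
$n+1$ coordinates, and the deduction of the theorem from it.

\medskip
Let us fix the notation. Throughout, $n\ge2$, $\Z_+=\{0,1,2,\dots\}$, and
$e_1,\dots,e_n$ is the standard basis of $\Z^n$. Put
$\A_n=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ and
$\partial_i=t_i\frac{\partial}{\partial t_i}$, and use multi-index notation
for monomials. The Witt algebra $\W_n=\operatorname{Der}\A_n$ has the basis
$t^k\partial_i$, where $k\in\Z^n$ and $1\le i\le n$. Set
$$\h=\C\partial_1\oplus\dots\oplus\C\partial_n,\qquad
R=U(\h)=\C[\partial_1,\dots,\partial_n].$$
The Weyl algebra $\K_n=\bigoplus_k t^kR=\bigoplus_k Rt^k$ has the relations
$\partial_it^k=t^k(\partial_i+k_i)$. For $b\in\C$, a $\K_n$-module $A$ becomes
a $\W_n$-module $A_b$ under
\begin{equation}\label{twist}
(t^k\partial_i)\circ v=t^k(\partial_i+bk_i)v .
\end{equation}
For $\lambda\in(\C^*)^n$, let $\Omega(\lambda)$ be the $\K_n$-module $R$ on
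which $\h$ acts by multiplication and
$t^kf(\partial)=\lambda^kf(\partial-k)$. Its twist by $b=1-a$ is called
$\Omega_{1-a}(\lambda)$. Explicitly,
\begin{equation}\label{omega}
(t^k\partial_i)\circ f=\lambda^k(\partial_i-ak_i)f(\partial-k).
\end{equation}
Finally, for $1\le i,j\le n$ put
\begin{equation}\label{emb}
\begin{aligned}
e_{ij}&=t_it_j^{-1}\partial_j,&
e_{i,n+1}&=-t_i(\partial_1+\dots+\partial_n),\\
e_{n+1,j}&=t_j^{-1}\partial_j,&
e_{n+1,n+1}&=-(\partial_1+\dots+\partial_n).
\end{aligned}
\end{equation}
The $e_{ij}$ with $1\le i\ne j\le n+1$, together with $\h$, span the usual
copy of $\fsl_{n+1}(\C)$ in $\W_n$. Its fundamental weights $\Lambda_i$ are
dual to the basis $e_{ii}-e_{i+1,i+1}$, $1\le i\le n$, of $\h$.

\medskip
Section 2 treats the $\W_n$-modules $A_b$: Theorems \ref{Wirr} and \ref{Wiso}
are Theorems 5, 6 and 11 of \cite{TZ}. Section 3, which does not depend on
Section 2, treats $\fsl_{n+1}(\C)$. The main result is Theorem \ref{main},
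which comprises Theorems 12 and 16 and Corollary 17 of \cite{TZ}. Theorem
\ref{sliso} contains their Theorem 18 and Corollary 19. All references to
\cite{TZ} are to the preprint of December 2013.

\section{Twisted $\W_n$-modules}

Fix $b\in\C$ and write $X_i(k)=t^k(\partial_i+bk_i)$. Let $B_b$ be the unital
subalgebra of $\K_n$ generated by these elements, so that a vector $v\in A_b$
generates the submodule $B_bv$. Since $[\partial_1,t_1]=t_1$ is invertible,
\begin{equation}\label{nz}
\partial_1A\ne0\quad\text{for every nonzero $\K_n$-module $A$.}
\end{equation}
The next lemma and theorem are a condensed form of the argument in \cite{TZ}.
In particular, the quadratic identity comes from there.

\begin{lemma}\label{B}
We have $B_0=\C+\K_n\h$, $B_1=\C+\h\K_n$, and $B_b=\K_n$ for
$b\notin\{0,1\}$. In particular, $\partial_1\K_n\partial_1\subseteq B_b$ for
all $b$.
\end{lemma}

\begin{proof}
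As $X_i(0)=\partial_i$, we have $R\subseteq B_b$. The first two equalities
follow because $X_i(k)$ is $t^k\partial_i$ for $b=0$ and $\partial_it^k$ for
$b=1$. In general, $B_b$ contains
$$X_1(k-re_1)X_1(re_1)=t^k\big(\partial_1+bk_1+(1-b)r\big)(\partial_1+br)$$
for all $r\in\Z$. So it contains the coefficient $b(1-b)t^k$ of $r^2$.
\end{proof}

\begin{theorem}\label{Wirr}
Let $A$ be an irreducible $\K_n$-module.
\begin{enumerate}[\rm(i)]
\item For $b\notin\{0,1\}$, the module $A_b$ is irreducible.
\item The subspace $\h A$ is an irreducible submodule of $A_1$. Thus $A_1$ is
irreducible exactly when $\h A=A$.
\item The module $A_0$ is irreducible exactly when $A\not\cong\A_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\ne v\in A$. By Lemma \ref{B}, $B_bv=A$ for $b\notin\{0,1\}$, and
$B_1v=\C v+\h A$. With \eqref{nz}, this gives (i) and (ii). Also $B_0v=A$
unless $\h v=0$. If $\h v=0$, then $A$ is a quotient of the irreducible module
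$\K_n/\K_n\h\cong\A_n$, so $A\cong\A_n$. Conversely, the constants form a
$\W_n$-submodule of $(\A_n)_0$.
\end{proof}

The last assertion of Lemma \ref{B} lets one argument replace the four
Propositions 7--10 of \cite{TZ}.

\begin{theorem}\label{Wiso}
For irreducible $\K_n$-modules $A,A'$ and $b,b'\in\C$, the $\W_n$-modules
$A_b$ and $A'_{b'}$ are isomorphic exactly when $b=b'$ and $A\cong A'$.
\end{theorem}

\begin{proof}
Only one direction needs proof. Let $\varphi:A_b\to A'_{b'}$ be an
isomorphism. It commutes with $R$. The product
$(t_2^{-1}\partial_1)(t_2\partial_2)$, taken in $U(\W_n)$, acts on $A_b$ as
$\partial_1(\partial_2+b)$ and on $A'_{b'}$ as $\partial_1(\partial_2+b')$.
Hence $(b-b')\partial_1A'=0$, and $b=b'$ by \eqref{nz}.

Now $\varphi$ commutes with $B_b$, and so with $\partial_1\K_n\partial_1$.
Choose $0\ne w\in\partial_1A$. If $y\in\K_n$ and $yw=0$, then
$$\partial_1\K_ny\,\varphi(w)=\varphi(\partial_1\K_nyw)=0 .$$
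By \eqref{nz}, the module $\K_ny\,\varphi(w)$ is zero. Thus
$yw\mapsto y\varphi(w)$, $y\in\K_n$, is a well-defined nonzero homomorphism
$A\to A'$. Both modules are irreducible, so it is bijective.
\end{proof}

\section{The modules $\Omega_{1-a}(\lambda)$ over $\fsl_{n+1}(\C)$}

Fix $a\in\C$ and $\lambda\in(\C^*)^n$, and regard $\Omega_{1-a}(\lambda)$ as
an $\fsl_{n+1}(\C)$-module. Put $m=-(n+1)a$, $\lambda_{n+1}=1$, and
$$x_i=-\partial_i-a\quad(1\le i\le n),\qquad
x_{n+1}=\partial_1+\dots+\partial_n-a .$$
Then $R$ is the ring of polynomial functions on the hyperplane
$$H=\{x\in\C^{n+1}: x_1+\dots+x_{n+1}=m\},$$
and any $n$ of the $x_i$ are coordinates on $H$. Let $\ep_1,\dots,\ep_{n+1}$
be the standard basis of $\C^{n+1}$. For $1\le i\ne j\le n+1$, define
operators on $R$ by
$$(\tau_{ij}f)(x)=f(x+\ep_i-\ep_j),\qquad E_{ij}f=x_j\,\tau_{ij}f .$$
For $i,j\le n$, formulas \eqref{omega} and \eqref{emb} give
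\begin{align*}
e_{ij}\circ f&=\lambda_i\lambda_j^{-1}(\partial_j+a)f(\partial-e_i+e_j)
\qquad(i\ne j),\\
e_{n+1,j}\circ f&=\lambda_j^{-1}(\partial_j+a)f(\partial+e_j),\\
e_{i,n+1}\circ f&=-\lambda_i(\partial_1+\dots+\partial_n-a)f(\partial-e_i).
\end{align*}
The substitution $\partial\mapsto\partial-e_i$ is $\tau_{i,n+1}$. So, for all
$1\le i\ne j\le n+1$,
\begin{equation}\label{act}
e_{ij}\circ f=-\lambda_i\lambda_j^{-1}E_{ij}f,\qquad
(e_{ii}-e_{jj})\circ f=(x_j-x_i)f .
\end{equation}
Therefore \emph{the submodules of $\Omega_{1-a}(\lambda)$ are the ideals of
$R$ stable under all $E_{ij}$.}

Write $(z)_k=z(z-1)\cdots(z-k+1)$, with $(z)_0=1$. For $l\in\Z_+^n$ put
$|l|=l_1+\dots+l_n$ and
$$Y_l=\prod_{i=1}^n(x_i)_{l_i}
=(-1)^{|l|}\prod_{i=1}^n\prod_{s=0}^{l_i-1}(\partial_i+a+s).$$
When $m\in\Z_+$, let $W_{1-a}(\lambda)$ be the ideal of $R$ generated by the
$Y_l$ with $|l|=m+1$, as in \cite{TZ}.

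\begin{theorem}\label{main}
Let $n\ge2$, $a\in\C$, $\lambda\in(\C^*)^n$ and $m=-(n+1)a$.
\begin{enumerate}[\rm(i)]
\item If $m\notin\Z_+$, the $\fsl_{n+1}(\C)$-module $\Omega_{1-a}(\lambda)$ is
irreducible.
\item If $m\in\Z_+$, then $W_{1-a}(\lambda)$ is its unique nonzero proper
submodule, and is therefore irreducible. The quotient is the irreducible
module of highest weight $m\Lambda_n$. It has dimension $\binom{m+n}{m}$ and
one-dimensional weight spaces.
\end{enumerate}
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{fall}
Let $N$ be a nonzero submodule of $\Omega_{1-a}(\lambda)$ and let
$1\le j\le n+1$. Then $(x_j)_k\in N$ for some $k\in\Z_+$.
\end{lemma}

\begin{proof}
Among all pairs $k\in\Z_+$, $0\ne g\in R$ with $(x_j)_k\,g\in N$, choose one
with $\deg g$ least. Write $g$ in the coordinates $x_i$, $i\ne j$, and suppose
that some $x_i$ occurs in it. In these coordinates $\tau_{ij}$ only replaces
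$x_i$ by $x_i+1$, so $\tau_{ij}g-g$ is nonzero and has smaller degree than
$g$. But $x_j(x_j-1)_k=(x_j)_{k+1}=(x_j-k)(x_j)_k$, so $N$ contains
\begin{equation}\label{key}
(E_{ij}-x_j+k)\big((x_j)_k\,g\big)=(x_j)_{k+1}\,(\tau_{ij}g-g).
\end{equation}
This contradicts the choice of $g$. Hence $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=H\cap\Z_+^{n+1}$. This set is empty if $m\notin\Z_+$, and has
$\binom{m+n}{m}$ points otherwise. For $Z\subseteq S$, let $I(Z)$ be the ideal
of polynomials vanishing on $Z$. Since $S$ is finite, every function on it is
the restriction of a polynomial. We shall use the formula
\begin{equation}\label{ev}
(E_{ij}f)(p)=p_j\,f(p+\ep_i-\ep_j),\qquad p\in S .
\end{equation}
Here either $p_j=0$ or $p+\ep_i-\ep_j\in S$. So $I(S)$ is a submodule.

\medskip
{\bf Claim.} If $N$ is a nonzero proper submodule, then $S\ne\emptyset$ and
$N=I(S)$.

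\smallskip
By Lemma \ref{fall}, each of the commuting operators $x_1,\dots,x_{n+1}$ on
$R/N$ is annihilated by a polynomial whose roots are simple and lie in $\Z_+$.
So they are simultaneously diagonalizable. Their sum is $m$, so their joint
eigenvalues form a nonempty subset $Z$ of $S$. A polynomial $f$ acts on the
eigenspace of $p\in Z$ by $f(p)$, whence
$$N=\operatorname{Ann}_R(R/N)=I(Z).$$
If $p\in Z$ and $p_j>0$, then by \eqref{ev} every $f\in I(Z)$ vanishes at the
point $p+\ep_i-\ep_j$ of $S$, which therefore lies in $Z$. Such moves, taking
a unit from one coordinate to another, lead from any point of $S$ to any
other. Thus $Z=S$, which proves the claim and (i).

\medskip
Now let $m\in\Z_+$. As $S$ is finite and nonempty, $I(S)$ is nonzero and
proper, and by the claim it is the only such submodule. So $R/I(S)$, the space
of all functions on $S$, is irreducible. By \eqref{act}, the indicator
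functions $\delta_q$, $q\in S$, form a basis of weight vectors with distinct
weights. For $q=(0,\dots,0,m)$ the weight is $m\Lambda_n$. For this $q$ and
$i<j$, we have $E_{ij}\delta_q=0$ by \eqref{ev}, because $p+\ep_i-\ep_j$ has
positive $i$th coordinate while $q_i=0$. So $m\Lambda_n$ is the highest
weight.

It remains to see that $W=W_{1-a}(\lambda)$ equals $I(S)$. If $|l|=m+1$ and
$p\in S$, then $p_i<l_i$ for some $i\le n$, so $Y_l(p)=0$. Hence
$W\subseteq I(S)$. On the other hand, the $Y_l$, $l\in\Z_+^n$, form a basis of
$R$, and those with $|l|>m$ lie in $W$. Thus
$$\dim R/W\le\#\{l\in\Z_+^n:|l|\le m\}=\#S=\dim R/I(S),$$
and $W=I(S)$.
\end{proof}

Lemma \ref{fall} also solves the isomorphism problem, for the modules
$\Omega_{1-a}(\lambda)$ and $W_{1-a}(\lambda)$ together.

\begin{theorem}\label{sliso}
Let $a,a'\in\C$ and $\lambda,\lambda'\in(\C^*)^n$. Nonzero
$\fsl_{n+1}(\C)$-submodules $N\subseteq\Omega_{1-a}(\lambda)$ and
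$N'\subseteq\Omega_{1-a'}(\lambda')$ are isomorphic exactly when $a=a'$,
$\lambda=\lambda'$ and $N=N'$.
\end{theorem}

\begin{proof}
An isomorphism $\varphi:N\to N'$ is $R$-linear, so
$f\varphi(g)=g\varphi(f)$ for all $f,g\in N$. Hence $\varphi$ is
multiplication by a rational function $c$, whose denominator in lowest terms
divides every element of $N$. By Lemma \ref{fall}, $N$ contains a nonzero
polynomial in $\partial_1$ and a nonzero polynomial in $\partial_2$. These
have no common factor, so $c\in R$. Likewise $c^{-1}\in R$, and $c$ is a
constant. Thus $N=N'$, and the two actions agree on $N$. Applying $e_{n+1,j}$
to a nonzero element of $N$ gives
$$\lambda_j^{-1}(\partial_j+a)=(\lambda'_j)^{-1}(\partial_j+a'),
\qquad 1\le j\le n,$$
so $\lambda=\lambda'$ and $a=a'$. The converse is trivial.
\end{proof}

\noindent{\bf Remark.}
The preprint \cite{TZ} states in passing that $W_{1-a}(\lambda)$ is free over
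$R$. This is not so for $n\ge2$: a nonzero ideal that is free must be
principal, whereas $W_{1-a}(\lambda)$ is a proper ideal containing two
elements without a common factor. The theorems of \cite{TZ} are unaffected.
Freeness of irreducible modules finitely generated over $U(\h)$ is studied in
general in \cite{Me}.

\end{document}
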